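\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\cl}{cl}

\title{Which oriented trees are $\chi$-bounding?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph $F$ is $\chi$-bounding if the oriented graphs with no induced copy of $F$ have chromatic number bounded by a function of their clique number. The problem of determining these graphs goes back to Gy\'arf\'as in 1990. Oriented stars and two orientations of the four-vertex path are known to be $\chi$-bounding, while the other two orientations are known not to be. We prove that every double star whose pendant arcs all point outwards, or all point inwards, is $\chi$-bounding. We also prove that the paths $\la\la\ra\ra$ and $\ra\ra\la\la$ are not $\chi$-bounding. It follows that every $\chi$-bounding oriented tree has diameter at most four, and we obtain a characterization of the $\chi$-bounding oriented forests that do not contain $\la\ra\ra\la$. One explicit family of trees remains undecided.
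\end{abstract}

\section{Introduction}

Throughout, a \emph{digraph} is an orientation of a finite simple graph. Its \emph{chromatic number} $\chi(D)$ and \emph{clique number} $\omega(D)$ are those of the underlying graph. We say that $D$ \emph{contains} $F$ if some induced subdigraph of $D$ is isomorphic to $F$, and otherwise that $D$ is \emph{$F$-free}. A digraph $F$ is \emph{$\chi$-bounding} if there is a function $f$ with $\chi(D)\le f(\omega(D))$ for all $F$-free digraphs $D$.

Erd\H{o}s~\cite{Erdos} showed that there are graphs with large girth and large chromatic number, so only oriented forests can be $\chi$-bounding. For undirected graphs, the conjecture of Gy\'arf\'as~\cite{Gyarfas75} and Sumner~\cite{Sumner} predicts that cycles are the only obstruction. For digraphs this fails already for the four-vertex path. We describe an oriented path by listing the directions of its arcs in order. Gy\'arf\'as~\cite{Gyarfas90} observed that $\ra\la\ra$ is not $\chi$-bounding, and Kierstead and Trotter~\cite{KT} proved the same for $\ra\ra\ra$. This leaves the problem of deciding which oriented forests are $\chi$-bounding.

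Kierstead and R\"odl~\cite{KR} asked about oriented stars and about the remaining orientations $\la\ra\ra$ and $\ra\ra\la$ of the four-vertex path. Aboulker et al.~\cite{ABBCHMZ} conjectured that these are all $\chi$-bounding, and Chudnovsky, Scott, and Seymour~\cite{CSS} proved it. To our knowledge, no other oriented tree was known to be $\chi$-bounding, and no further obstruction was known. The two known obstructions leave many candidates. For instance, take any tree, direct its edges from one side of its bipartition to the other, and subdivide every arc once. The result contains neither $\ra\ra\ra$ nor $\ra\la\ra$.

We define three families of trees. Let $s$ and $t$ be positive integers.
\begin{itemize}
\item The \emph{out-double star} $O_{s,t}$ consists of an arc $u\ra v$, together with $s$ leaves that are out-neighbors of $u$ and $t$ leaves that are out-neighbors of $v$. Thus $O_{1,1}$ is $\la\ra\ra$.
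\item An \emph{in-double star} is obtained from an out-double star by reversing every arc.
\item The \emph{hammock} $H_{s,t}$ consists of a path $b\ra c\ra d$, together with $s$ leaves that are out-neighbors of $b$ and $t$ leaves that are in-neighbors of $d$. Thus $H_{1,1}$ is $\la\ra\ra\la$.
\end{itemize}

Our first main theorem extends the result of~\cite{CSS} on four-vertex paths.

\begin{theorem}\label{thm:positive}
Every out-double star and every in-double star is $\chi$-bounding.
\end{theorem}

The dichromatic number of a digraph is at most its chromatic number. Hence Theorem~\ref{thm:positive} also proves, for these trees and every clique number, the dichromatic analogue of the Gy\'arf\'as--Sumner conjecture proposed by Aboulker, Charbit, and Naserasr~\cite{ACN}. Earlier cases of that conjecture include the four-vertex paths~\cite{CMPRS}, and there are results on larger trees in triangle-free digraphs~\cite{AACT,five}.

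Our second main theorem gives two new obstructions.

\begin{theorem}\label{thm:negative}
Neither $\la\la\ra\ra$ nor $\ra\ra\la\la$ is $\chi$-bounding.
\end{theorem}

We present our construction in a framework modeled on that of Chudnovsky, Cook, Davies, and Oum~\cite{CCDO}, who studied the constructions of~\cite{KT,CHMS,BDW}. These constructions add edges along the directed paths of a base digraph. When the base has large girth, each small induced subgraph of the result is described by an oriented tree, and such graphs are called \emph{willows} in~\cite{CCDO}. To show that a graph is absent from the construction, it is then enough to argue about trees. The vertices of a willow are vertices of its tree. We let them be directed paths of the tree, of varying lengths, and call the resulting digraphs \emph{osiers}. In fact we prove that forbidding finitely many non-osiers never bounds the chromatic number, even in the absence of short odd cycles (Theorem~\ref{thm:osier}).

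Together, the two theorems come close to a full answer.

\begin{theorem}\label{thm:classification}
Let $F$ be an oriented forest.
\begin{enumerate}[(i)]
\item If $F$ is $\chi$-bounding, then each component of $F$ is an oriented star, an out-double star, an in-double star, or a hammock.
\item If no component of $F$ is a hammock, then $F$ is $\chi$-bounding if and only if it contains none of
\[
\ra\ra\ra,\qquad \ra\la\ra,\qquad \la\la\ra\ra,\qquad \ra\ra\la\la.
\]
\end{enumerate}
\end{theorem}

In particular, no tree of diameter at least five has a $\chi$-bounding orientation. The problem is now solved for all oriented trees whose diameter is not four. It is also solved for rooted trees directed away from the root: such a tree is $\chi$-bounding exactly when it is an oriented star or an out-double star. We have not been able to decide whether hammocks are $\chi$-bounding. They are the only trees left, and $\la\ra\ra\la$ is the only path left.

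Section~\ref{sec:prelim} collects notation and known results. We prove Theorem~\ref{thm:positive} for acyclic digraphs in Section~\ref{sec:acyclic} and in general in Section~\ref{sec:general}. Osiers are introduced in Section~\ref{sec:osiers}, and Section~\ref{sec:forbidden} contains the proofs of Theorems~\ref{thm:negative} and~\ref{thm:classification}. These two sections do not use the methods of Sections~\ref{sec:acyclic} and~\ref{sec:general}. Open problems are in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

Two vertices of a digraph are \emph{adjacent}, or \emph{neighbors}, if an arc joins them in either direction. We write $N(v)$ for the set of neighbors of $v$ and $N^+(v)$ for its set of out-neighbors. Let $N[v]=N(v)\cup\{v\}$ and $N[X]=\bigcup_{v\in X}N[v]$. Two sets are \emph{anti-complete} if no arc joins them. We abbreviate $\chi(D[X])$ to $\chi(X)$. The Ramsey number $R(a,b)$ is the least $n$ such that every $n$-vertex graph has a clique of size $a$ or a stable set of size $b$.

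A directed graph without loops in which all out-degrees are at most $d$ is $2d$-degenerate, and hence $(2d+1)$-colorable. This remains true if opposite arcs are allowed. An acyclic digraph with no directed path of length three is $3$-colorable, since we can color each vertex by the length of a longest directed path starting there.

The following two results are needed only for Theorem~\ref{thm:classification}.

\begin{theorem}[Gy\'arf\'as~\cite{Gyarfas90}; Kierstead and Trotter~\cite{KT}]\label{thm:known-negative}
Neither $\ra\la\ra$ nor $\ra\ra\ra$ is $\chi$-bounding.
\end{theorem}

\begin{theorem}[Chudnovsky, Scott, and Seymour~\cite{CSS}]\label{thm:stars}
Every oriented star is $\chi$-bounding.
\end{theorem}

If $F$ is $\chi$-bounding, then so is every induced subdigraph of $F$, and so is the digraph obtained by reversing all arcs of $F$. We also use a standard fact about disjoint unions.

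\begin{lemma}\label{lem:union}
If $F_1$ and $F_2$ are $\chi$-bounding, then so is their disjoint union $F$.
\end{lemma}
\begin{proof}
We bound the chromatic number of an $F$-free digraph $D$ by induction on $\omega(D)$. By induction, all neighborhoods have chromatic number at most some $\tau$. We may assume that a set $X$ induces a copy of $F_1$. Then $\chi(N[X])\le |X|(\tau+1)$, and $D\setminus N[X]$ is $F_2$-free.
\end{proof}

\section{Acyclic digraphs with no out-double star}\label{sec:acyclic}

It suffices to prove Theorem~\ref{thm:positive} for $O_{s,s}$, and we do so by induction on the clique number. In this section and the next, we fix integers $s\ge1$, $\kappa\ge2$, and $\tau\ge1$ such that every $O_{s,s}$-free digraph with clique number less than $\kappa$ is $\tau$-colorable. A digraph is \emph{admissible} if it is $O_{s,s}$-free and has clique number at most $\kappa$. In an admissible digraph, $\chi(N(v))\le\tau$ for every vertex $v$. Let
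\[
r=R(\kappa+1,s).
\]
The forbidden tree is used only through the following lemma.

\begin{lemma}\label{lem:leaves}
Let $x$ and $y$ be adjacent vertices of an admissible digraph. If $A\subseteq N^+(x)\setminus N[y]$ is anti-complete to $B\subseteq N^+(y)\setminus N[x]$, then $|A|<r$ or $|B|<r$.
\end{lemma}
\begin{proof}
The sets $A$, $B$, and $\{x,y\}$ are pairwise disjoint. If $|A|,|B|\ge r$, then each of $A$ and $B$ includes a stable set of size $s$. Together with $x$ and $y$, these induce $O_{s,s}$, whichever way the arc between $x$ and $y$ points.
\end{proof}

Acyclic $O_{1,1}$-free digraphs correspond to the perfectly ordered graphs of Chv\'atal~\cite{Chvatal}, for which greedy coloring is optimal. We also start from a greedy coloring, and Claim~\ref{claim:clique} below is modeled on Chv\'atal's argument. We use only the first few color classes, as reference sets for the remaining vertices.

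\begin{proposition}\label{prop:acyclic}
There is an integer $\alpha$, depending only on $s$, $\kappa$, and $\tau$, such that every acyclic admissible digraph is $\alpha$-colorable.
\end{proposition}
\begin{proof}
Let $D$ be acyclic and admissible. Choose a linear order $\prec$ of $V(D)$ in which every vertex comes after all of its out-neighbors. Process the vertices in this order, giving each one the least positive integer not given to any of its out-neighbors. Let $S_i$ be the set of vertices receiving $i$. Each $S_i$ is stable, and for $i<j$ every vertex of $S_j$ has an out-neighbor in $S_i$.

If $v$ has a neighbor in $S_i$, let $p_i(v)$ be the first such neighbor under $\prec$. Thus
\begin{equation}\label{eq:first}
\text{no vertex of $S_i$ that precedes $p_i(v)$ is adjacent to $v$.}
\end{equation}
If $v$ has an out-neighbor in $S_i$, then $p_i(v)\prec v$, so $p_i(v)$ is an out-neighbor of $v$.

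By Ramsey's theorem, choose $m$ such that every $32$-coloring of the pairs from an $m$-element set has a monochromatic subset of size $2r+2$. Let $M=\kappa^2m$ and $U=V(D)\setminus(S_1\cup\dots\cup S_M)$. For $v\in U$ and $i\le M$, the vertex $p_i(v)$ is an out-neighbor of $v$. For $i<j\le M$, the vertex $p_i(p_j(v))$ is an out-neighbor of $p_j(v)$.

An arc $v\ra u$ of $D[U]$ is \emph{split at $i$} if $p_i(v)$ is non-adjacent to $u$ and $p_i(u)$ is non-adjacent to $v$. For such an arc and indices $i<j\le M$, consider the following five statements.
\begin{enumerate}[(a)]
\item $p_i(v)$ is adjacent to $p_j(u)$.
\item $p_j(v)$ is adjacent to $p_i(u)$.
\item $p_j(u)$ is an out-neighbor of $p_i(v)$.
\item $p_i(p_j(v))=p_i(u)$.
\item $p_j(p_i(v))$ is defined and equals $p_j(u)$.
\end{enumerate}
A \emph{type} consists of a set $J\subseteq\{1,\dots,M\}$ of size $2r+2$, one of the labels \emph{rising} and \emph{falling}, and a truth value for each of (a)--(e). An arc $v\ra u$ of $D[U]$ \emph{has} this type if
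\begin{itemize}
\item it is split at every $i\in J$;
\item for all $i\in J$, we have $p_i(v)\prec p_i(u)$ if the type is rising, and $p_i(u)\prec p_i(v)$ if it is falling; and
\item for all $i<j$ in $J$, statements (a)--(e) have the prescribed truth values.
\end{itemize}
An arc may have several types or none.

\begin{claim}\label{claim:clique}
Every clique $K\subseteq U$ of size $\kappa$ contains an arc that has a type.
\end{claim}
\begin{subproof}
For $i\le M$, choose $x\in K$ with $p_i(x)$ as late as possible. Since $\omega(D)\le\kappa$, some $y\in K$ is non-adjacent to $p_i(x)$. Then $p_i(y)\ne p_i(x)$, so $p_i(y)\prec p_i(x)$. By~\eqref{eq:first}, $p_i(y)$ is non-adjacent to $x$. Hence the arc between $x$ and $y$ is split at $i$.

The same ordered pair $(x,y)$ arises for at least $m$ indices. Color the pairs $i<j$ of these indices by the truth values of (a)--(e) for this arc, and take a monochromatic set $J$ of size $2r+2$.
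\end{subproof}

\begin{claim}\label{claim:type}
For each type, the digraph $\Gamma$ on $U$ formed by the arcs of that type is $(2r+1)$-colorable.
\end{claim}
\begin{subproof}
We may assume that $\Gamma$ has an arc. Let $J=\{j_1<\dots<j_{2r+2}\}$ be the index set of the type.

First, (a) is true. Otherwise, for an arc $v\ra u$ of $\Gamma$, the sets
\[
\{p_{j_1}(v),\dots,p_{j_r}(v)\}\quad\text{and}\quad\{p_{j_{r+1}}(u),\dots,p_{j_{2r}}(u)\}
\]
contradict Lemma~\ref{lem:leaves} for $v$ and $u$. Exchanging the two ranges of indices shows that (b) is true. Therefore, for every arc $v\ra u$ of $\Gamma$ and all distinct $i,\ell\in J$, the vertices $p_i(p_\ell(v))$ and $p_i(p_\ell(u))$ are defined, and
\begin{equation}\label{eq:below}
p_i(p_\ell(v))\preceq p_i(u)\qquad\text{and}\qquad p_i(p_\ell(u))\preceq p_i(v).
\end{equation}

We will use the following observation three times.
\begin{quote}
$(\ast)$ Let $v\in U$, $\ell\in J$, and $y=p_\ell(v)$. Let $A$ be the set of out-neighbors of $v$ in $\Gamma$. Suppose that for each $i\in J\setminus\{\ell\}$, the vertex $p_i(y)$ is an out-neighbor of $y$ and precedes $p_i(w)$ for all $w\in A\cup\{v\}$. Then $|A|<r$.
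\end{quote}
Indeed, $A\subseteq N^+(v)\setminus N[y]$ because the arcs of $\Gamma$ are split at $\ell$. The set $B=\{p_i(y):i\in J\setminus\{\ell\}\}$ has $2r+1$ elements and lies in $N^+(y)$. By~\eqref{eq:first}, it is anti-complete to $A\cup\{v\}$. So $(\ast)$ follows from Lemma~\ref{lem:leaves}.

\medskip
\emph{Case 1: the type is rising.} Let $v$ have an in-neighbor $z$ in $\Gamma$, and put $\ell=\max J$. For $i\in J\setminus\{\ell\}$ and every out-neighbor $u$ of $v$ in $\Gamma$, \eqref{eq:below} gives
\[
p_i(p_\ell(v))\preceq p_i(z)\prec p_i(v)\prec p_i(u).
\]
By $(\ast)$, $v$ has out-degree less than $r$ in $\Gamma$. The vertices with no in-neighbor in $\Gamma$ form a stable set of $\Gamma$, so $\chi(\Gamma)\le 1+(2r-1)$.

In the remaining cases the type is falling.

\medskip
\emph{Case 2: (d) is false.} Put $\ell=\max J$. For every arc $v\ra u$ of $\Gamma$ and $i\in J\setminus\{\ell\}$, the first inequality in~\eqref{eq:below} is strict. Thus $p_i(p_\ell(v))\prec p_i(u)\prec p_i(v)$. By $(\ast)$, all out-degrees of $\Gamma$ are less than $r$, and $\chi(\Gamma)\le 2r-1$.

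\medskip
\emph{Case 3: (c) is true and (e) is false.} Put $\ell=\min J$. For every arc $v\ra u$ of $\Gamma$ and $i\in J\setminus\{\ell\}$, we again have $p_i(p_\ell(v))\prec p_i(u)\prec p_i(v)$. By (c), $p_\ell(v)$ has an out-neighbor in $S_i$, so $p_i(p_\ell(v))$ is an out-neighbor of $p_\ell(v)$. Hence $(\ast)$ applies and $\chi(\Gamma)\le 2r-1$.

\medskip
\emph{Case 4: (d) and (e) are true.} Fix $i<j$ in $J$ and let $\phi(v)=(p_i(v),p_j(v))$. If $v\ra u$ is an arc of $\Gamma$ and $\phi(v)=(x,y)$, then $\phi(u)=(p_i(y),p_j(x))$ and $\phi(u)\ne\phi(v)$. So $\phi$ is a homomorphism from $\Gamma$ to a directed graph with no loops and with all out-degrees at most one. Hence $\chi(\Gamma)\le3$.

\medskip
\emph{Case 5: (d) is true and (c) is false.} We show that $\Gamma$ has no directed path $w_0\ra w_1\ra w_2\ra w_3$, which gives $\chi(\Gamma)\le3$. Suppose that there is one. Let
\[
I=\{j_1,\dots,j_r\},\qquad \ell=j_{r+1},\qquad I'=\{j_{r+2},\dots,j_{2r+1}\},\qquad n=j_{2r+2},
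\]
and define
\[
x=p_n(w_1),\quad y=p_\ell(w_2),\quad A=\{p_i(w_0):i\in I'\},\quad B=\{p_i(w_3):i\in I\}.
\]
These $2r+2$ vertices lie in different color classes, so they are distinct. By (b), $x$ and $y$ are adjacent. Since (a) is true and (c) is false for $w_0\ra w_1$, we have $A\subseteq N^+(x)$. By (d) for $w_2\ra w_3$, we have $B=\{p_i(y):i\in I\}\subseteq N^+(y)$.

For $i\in I$, statement (d) gives $p_i(x)=p_i(w_2)$, which comes after $p_i(w_3)$. So $x$ has no neighbor in $B$ by~\eqref{eq:first}. For $a\in A$ and $i\in I\cup\{\ell\}$, statement (d) gives $p_i(a)=p_i(w_1)$, which comes after both $p_i(w_2)$ and $p_i(w_3)$. So $a$ has no neighbor in $B\cup\{y\}$. This contradicts Lemma~\ref{lem:leaves}.

\medskip
These cases cover all types, and the claim follows.
\end{subproof}

There are $T=64\binom{M}{2r+2}$ types. Taking the product of the colorings from Claim~\ref{claim:type}, we partition $U$ into at most $(2r+1)^T$ sets, none of which contains an arc that has a type. By Claim~\ref{claim:clique}, each of these sets has clique number less than $\kappa$. Therefore $\chi(D)\le M+(2r+1)^T\tau$.
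\end{proof}

We keep $\alpha$ for the constant in Proposition~\ref{prop:acyclic}.

\begin{corollary}\label{cor:ordered}
Let $D$ be admissible, and let $Z_1,\dots,Z_n$ partition $V(D)$. Suppose that for each $i$, we have $\chi(Z_i)\le h$ and each vertex of $Z_i$ has at most $d$ out-neighbors in $Z_{i+1}\cup\dots\cup Z_n$. Then $\chi(D)\le(2d+1)h\alpha$.
\end{corollary}
\begin{proof}
The arcs with both ends in the same part form an $h$-colorable digraph. The arcs from a part to a later part form a $(2d+1)$-colorable digraph. Within a class of the product coloring, every arc goes from a part to an earlier part. So each class induces an acyclic admissible digraph.
\end{proof}

\section{Digraphs with no out-double star}\label{sec:general}

To apply Corollary~\ref{cor:ordered}, we look for a set with small chromatic number that few arcs leave from any one vertex. Sets of this kind also appear in~\cite{CSS}.

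For $X\subseteq V(D)$, start with $X$ and repeatedly add a vertex that has at least $r$ out-neighbors in the current set. The final set $\cl(X)$ is the smallest superset of $X$ such that every vertex outside it has fewer than $r$ out-neighbors in it. A \emph{growth order from $X$} lists $X$ first and then the other vertices of $\cl(X)$ in the order they were added. Each vertex of $\cl(X)\setminus X$ has at least $r$ out-neighbors that precede it in this order.

\begin{lemma}\label{lem:closure}
If $D$ is admissible and $X\subseteq V(D)$ is stable, then
\[
\chi(N[\cl(X)])\le 1+|X|\tau+2r\tau\alpha.
\]
\end{lemma}
\begin{proof}
Clearly $\chi(N[X])\le1+|X|\tau$. Let $C=\cl(X)$ and $W=N[C]\setminus N[X]$, and fix a growth order from $X$. Every $u\in W$ has a neighbor in $C$. Let $\pi(u)$ be the first one, and note that $\pi(u)\notin X$. If $u\in W\cap C$, then $\pi(u)$ precedes $u$.

Let $u\in W$ and $x=\pi(u)$. Choose a set $A$ of $r$ out-neighbors of $x$ that precede $x$. Then $A\cap N[u]=\emptyset$. Let $B$ be the set of out-neighbors $w\in W$ of $u$ for which $\pi(w)$ comes after $x$. Then $x\notin B$, and $B$ is anti-complete to $A\cup\{x\}$. By Lemma~\ref{lem:leaves}, $|B|<r$.

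Partition $W$ into the sets $\pi^{-1}(x)$, listed according to the growth order. Each part lies in a neighborhood, so it is $\tau$-colorable. We have just shown that each vertex has fewer than $r$ out-neighbors in later parts. Corollary~\ref{cor:ordered} gives $\chi(W)\le 2r\tau\alpha$.
\end{proof}

\begin{proposition}\label{prop:closed}
There are integers $h$ and $d$, depending only on $s$, $\kappa$, and $\tau$, such that every non-empty admissible digraph $D$ has a non-empty set $Z\subseteq V(D)$ with $\chi(Z)\le h$ in which every vertex has at most $d$ out-neighbors outside $Z$.
\end{proposition}
\begin{proof}
Let
\[
\rho=R(\kappa+1,9r),\qquad b=\binom{9r}{r},\qquad d=r+b\rho+br,\qquad h=1+9r\tau+2r\tau\alpha.
\]
A \emph{fan} is a stable set of $9r$ vertices with a common in-neighbor. If there is no fan, then all out-degrees are less than $\rho$, and we may take $Z$ to be a single vertex. So assume that there is a fan.

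For fans $Q$ and $Q'$, write $Q\leadsto Q'$ if there are at least $r$ vertices $q\in Q$ with $Q'\subseteq N^+(q)$. This defines a finite directed graph on the fans. Choose a fan $Q$ in a terminal strong component of it, so that every fan reachable from $Q$ can reach $Q$. Let $p$ be a common in-neighbor of $Q$. Define
\begin{itemize}
\item $P$ to be the set of vertices with at least $3r$ out-neighbors in $Q$, so that $p\in P$;
\item $C=\cl(P)$; and
\item $E$ to be the set of vertices outside $C$ with at least $r$ in-neighbors in $Q$.
\end{itemize}

\begin{claim}\label{claim:E}
$|E|<b\rho$.
\end{claim}
\begin{subproof}
Otherwise some $r$ vertices of $Q$ have $\rho$ common out-neighbors in $E$. These include a fan $Q_0$, and $Q\leadsto Q_0$. Since $Q$ is stable, $Q_0\ne Q$. By the choice of $Q$, there are fans $Q_0\leadsto Q_1\leadsto\dots\leadsto Q_n=Q$ with $n\ge1$.

The fan $Q_{n-1}$ has $r$ vertices in $P$, and hence in $C$. If $Q_{i+1}$ has $r$ vertices in $C$, then so does $Q_i$, because every vertex with $r$ out-neighbors in $C$ belongs to $C$. It follows that $Q_0$ meets $C$, contrary to $Q_0\subseteq E$.
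\end{subproof}

Every vertex outside $C\cup E$ has fewer than $3r$ out-neighbors and fewer than $r$ in-neighbors in $Q$. So it has fewer than $4r$ neighbors in $Q$. Let $X=N(p)\setminus(C\cup E)$.

\begin{claim}\label{claim:X}
Every vertex of $X$ has at most $d$ out-neighbors outside $X$.
\end{claim}
\begin{subproof}
Let $v\in X$. It has fewer than $r$ out-neighbors in $C$ and fewer than $b\rho$ in $E$. Let $B$ be the set of its out-neighbors outside $X\cup C\cup E$. Then $B\subseteq N^+(v)\setminus N[p]$.

The set $A=Q\setminus N[v]$ has at least $5r$ elements and lies in $N^+(p)\setminus N[v]$. Each vertex of $B$ has fewer than $4r$ neighbors in $A$, so it is anti-complete to some $r$-element subset of $A$. By Lemma~\ref{lem:leaves}, each such subset is anti-complete to fewer than $r$ vertices of $B$. Hence $|B|<br$.
\end{subproof}

Since $\chi(X)\le\tau$, we may take $Z=X$ unless $X$ is empty. So assume that $X=\emptyset$. The fan $Q$ lies in $N(p)$, and it is disjoint from $E$ because it is stable. Hence $Q\subseteq C$. As $P\subseteq\cl(Q)$, we obtain $C=\cl(Q)$.

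Let $Z=N[C]\setminus E$. This set contains $p$, and $\chi(Z)\le h$ by Lemma~\ref{lem:closure}. By Claim~\ref{claim:E}, it remains to show that every $u\in Z$ has fewer than $r$ out-neighbors outside $N[C]$. This is clear if $u\in C$, so assume that $u\notin C$.

We find a neighbor $x\in C$ of $u$ and a set $A\subseteq (N^+(x)\cap C)\setminus N[u]$ with $|A|\ge r$. Since $Q\subseteq C$ and $u\notin C\cup E$, the vertex $u$ has fewer than $r$ out-neighbors and fewer than $r$ in-neighbors in $Q$. So if $u$ has a neighbor $x\in P$, we may take $A=(N^+(x)\cap Q)\setminus N[u]$. Otherwise, let $x$ be the first neighbor of $u$ in a growth order from $P$, and let $A$ be the set of out-neighbors of $x$ that precede $x$.

The out-neighbors of $u$ outside $N[C]$ lie outside $N[x]$ and are anti-complete to $A$. By Lemma~\ref{lem:leaves}, there are fewer than $r$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
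Every out-double star is an induced subdigraph of some $O_{s,s}$, and in-double stars follow by reversing all arcs. We show by induction on $\kappa$ that $O_{s,s}$-free digraphs with clique number at most $\kappa$ have bounded chromatic number. This is trivial for $\kappa=1$.

For $\kappa\ge2$, let $\tau$ be the bound for $\kappa-1$, and let $D$ be admissible. Apply Proposition~\ref{prop:closed} to $D$ to obtain $Z_1$, then to $D\setminus Z_1$ to obtain $Z_2$, and continue until no vertex is left. The resulting partition satisfies the hypotheses of Corollary~\ref{cor:ordered}, so $\chi(D)\le(2d+1)h\alpha$.
\end{proof}

\section{Non-$\chi$-bounding digraphs}\label{sec:osiers}

In this section every directed path has at least one vertex. For directed paths $P=v_1v_2\dots v_m$ and $Q$ of a digraph, we write
\[
P\triangleright Q\quad\text{if}\quad Q=v_2v_3\dots v_\ell\ \text{ for some $\ell$ with }2\le\ell\le m.
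\]
That is, $Q$ is an initial segment of what remains of $P$ when its first vertex is deleted. A digraph is an \emph{osier} if its vertices can be identified with distinct directed paths of an oriented tree so that $P\ra Q$ is an arc exactly when $P\triangleright Q$.

The next theorem is the counterpart for osiers of the theorem in~\cite{CCDO} on forbidding finitely many non-willows.

\begin{theorem}\label{thm:osier}
Let $\F$ be a finite set of digraphs, none of which is an osier. For all positive integers $g$ and $k$, there is an acyclic digraph $D$ with $\chi(D)>k$ that contains no member of $\F$ and whose underlying graph has no odd cycle of length at most $g$.
\end{theorem}

For an acyclic digraph $H$ and $j\ge1$, let $L_j(H)$ be the digraph whose vertices are the $j$-vertex directed paths of $H$. It has an arc from $v_1\dots v_j$ to $v_2\dots v_{j+1}$ for every directed path $v_1\dots v_{j+1}$ of $H$. Thus $L_1(H)=H$, and the others are its iterated line digraphs. We include a proof of the following well-known bound.

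\begin{lemma}[Harner and Entringer~\cite{HE}]\label{lem:line}
If $H$ is acyclic, then $\chi(L_j(H))\le 2^{\chi(L_{j+1}(H))}$.
\end{lemma}
\begin{proof}
Fix an optimal coloring of $L_{j+1}(H)$. Assign to each $j$-vertex path the set of colors of the $(j+1)$-vertex paths that begin with it. Consider an arc $P\ra Q$ of $L_j(H)$, arising from a $(j+1)$-vertex path $R$. The color of $R$ is in the set assigned to $P$. It is not in the set assigned to $Q$, because every $(j+1)$-vertex path beginning with $Q$ is an out-neighbor of $R$ in $L_{j+1}(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osier}]
Choose $N$ such that every member of $\F$ has at most $N$ vertices. Put $t_0=k^{k+1}$ and $t_{i+1}=2^{t_i}$. By~\cite{Erdos}, there is a graph with chromatic number greater than $t_k$ and girth greater than $\max\{g,N(k+1)\}$. Let $H$ be an acyclic orientation of it. By Lemma~\ref{lem:line}, $\chi(L_{k+1}(H))>k^{k+1}$.

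Let the vertices of $D$ be the directed paths of $H$ with at most $k+1$ vertices, with an arc $P\ra Q$ whenever $P\triangleright Q$. The head of an arc is a shorter path than its tail, so $D$ is acyclic. Sending each path to its first vertex is a homomorphism from $D$ to $H$. Hence the underlying graph of $D$ has no odd cycle of length at most $g$.

Take at most $N$ vertices of $D$. The union of these paths has at most $N(k+1)$ vertices, so it is an oriented forest. Adding a new vertex with one arc to each component turns it into an oriented tree. This tree shows that the chosen vertices induce an osier. So $D$ contains no member of $\F$.

Finally, suppose that $\phi$ is a proper $k$-coloring of $D$. For a path $P$ with $k+1$ vertices, let $P^{(i)}$ be its initial segment with $i$ vertices, and label $P$ by
\[
\bigl(\phi(P^{(1)}),\dots,\phi(P^{(k+1)})\bigr).
\]
There are at most $k^{k+1}$ labels, so some arc $P\ra Q$ of $L_{k+1}(H)$ has the same label at both ends. Two entries of this label are equal, say those in positions $i<j$. Then $\phi(P^{(j)})=\phi(Q^{(i)})$. But $Q^{(i)}$ consists of the vertices of $P$ in positions $2,\dots,i+1$, and $i+1\le j$. So $P^{(j)}\triangleright Q^{(i)}$, a contradiction.
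\end{proof}

\section{Forbidden induced subdigraphs for $\chi$-bounding trees}\label{sec:forbidden}

\begin{proposition}\label{prop:not-osier}
The path $\la\la\ra\ra$ is not an osier.
\end{proposition}
\begin{proof}
Suppose that $R\la Q\la P\ra Q'\ra R'$ is an induced path of an osier. Both $Q$ and $Q'$ are initial segments of $P$ with its first vertex deleted. By symmetry, we may assume that $Q$ is an initial segment of $Q'$. Then $Q\triangleright R$ implies $Q'\triangleright R$, so the path has a chord.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Proposition~\ref{prop:not-osier} and Theorem~\ref{thm:osier} with $g=3$, there are $(\la\la\ra\ra)$-free digraphs with no triangle and arbitrarily large chromatic number. Reversing all arcs gives the statement for $\ra\ra\la\la$.
\end{proof}

Few trees avoid all four obstructions.

\begin{proposition}\label{prop:trees}
If an oriented tree $T$ contains none of $\ra\ra\ra$, $\ra\la\ra$, $\la\la\ra\ra$, and $\ra\ra\la\la$, then $T$ is an oriented star, an out-double star, an in-double star, or a hammock.
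\end{proposition}
\begin{proof}
Say that a path \emph{turns} at an internal vertex if its two arcs there both enter that vertex or both leave it. The first two forbidden paths imply that every four-vertex path of $T$ turns at exactly one of its internal vertices. The last two then imply that no five-vertex path turns at its middle vertex. A six-vertex path would turn at its third or fourth vertex, and each of these is the middle of a five-vertex subpath. So $T$ has diameter at most four. If its diameter is at most two, it is an oriented star.

Suppose that $T$ has diameter three, with central arc $u\ra v$. Let $a$ be a leaf adjacent to $u$, and let $a'$ be a leaf adjacent to $v$. The path on $a,u,v,a'$ turns exactly once, so $a$ is an out-neighbor of $u$ if and only if $a'$ is an out-neighbor of $v$. This holds for all choices of $a$ and $a'$, so $T$ is an out-double star or an in-double star.

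Suppose that $T$ has diameter four, with center $c$. Then $c$ has at least two neighbors that are not leaves. Any two of them lie on a five-vertex path with middle vertex $c$, so one is an in-neighbor of $c$ and the other is an out-neighbor. Hence there are exactly two, say $b\ra c\ra d$. Every five-vertex path turns at $b$ and at $d$. So the leaves at $b$ are out-neighbors of $b$, and the leaves at $d$ are in-neighbors of $d$.

It remains to exclude a leaf $z$ adjacent to $c$. A four-vertex path from $z$ to a leaf at $b$ turns at $b$, and so not at $c$. This gives $c\ra z$. The same argument with $d$ gives $z\ra c$, a contradiction. Thus $T$ is a hammock.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $F$ is $\chi$-bounding, then by Theorems~\ref{thm:negative} and~\ref{thm:known-negative} it contains none of the four paths. This proves one direction of (ii), and (i) follows from Proposition~\ref{prop:trees}.

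Conversely, suppose that $F$ contains none of the four paths and no component of $F$ is a hammock. By Proposition~\ref{prop:trees}, each component is an oriented star, an out-double star, or an in-double star. These are $\chi$-bounding by Theorems~\ref{thm:stars} and~\ref{thm:positive}, and so is $F$ by Lemma~\ref{lem:union}.
\end{proof}

\section{Further work}\label{sec:further}

By Theorem~\ref{thm:classification} and Lemma~\ref{lem:union}, the classification of $\chi$-bounding digraphs now depends only on the hammocks. Theorem~\ref{thm:osier} cannot rule them out, since every hammock is an osier. To see this for $H_{s,t}$, take a directed path $v_0v_1\dots v_{s+1}$ and add $t$ new in-neighbors $u_1,\dots,u_t$ of $v_2$. Let
\[
b=v_0\dots v_{s+1},\qquad c=v_1\dots v_{s+1},\qquad d=v_2\dots v_{s+1}.
\]
The leaves at $b$ are the paths $v_1\dots v_i$ for $1\le i\le s$, and the leaves at $d$ are the paths $u_jv_2\dots v_{s+1}$ for $1\le j\le t$. We expect that there are no further obstructions.

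\begin{conjecture}
Every hammock is $\chi$-bounding. Equivalently, an oriented forest is $\chi$-bounding if and only if it contains none of $\ra\ra\ra$, $\ra\la\ra$, $\la\la\ra\ra$, and $\ra\ra\la\la$.
\end{conjecture}

The smallest case would complete the classification of oriented paths.

\begin{problem}
Is $\la\ra\ra\la$ $\chi$-bounding?
\end{problem}

Our proof of Theorem~\ref{thm:positive} uses Ramsey's theorem inside an induction on the clique number, and the resulting bound is very large. In contrast, Chv\'atal's theorem~\cite{Chvatal} gives $\chi=\omega$ for acyclic $O_{1,1}$-free digraphs.

\begin{problem}
For fixed $s$, is the chromatic number of $O_{s,s}$-free digraphs bounded by a polynomial in their clique number? Is this true at least for acyclic digraphs?
\end{problem}

\end{document}
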